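\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title{Roses and the isometries of Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Francaviglia and
Martino that every isometry of Outer Space, for the symmetric or either
non-symmetric Lipschitz metric, comes from $\Out(F_n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sintro}

Fix a free group $F_n$ of rank $n\geq2$. Its outer automorphism group
$\Out(F_n)$ acts on Culler and Vogtmann's {\em Outer Space} $CV_n$, whose
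points are marked metric graphs up to scale \cite{CV}. Comparing the
lengths of loops in two such graphs gives two non-symmetric Lipschitz
distances $d_R$ and $d_L$, and a symmetric one $d=d_R+d_L$. The action
preserves all three.

It is natural to ask, as Royden did for Teichm\"uller space \cite{Royden},
whether the group accounts for all the symmetries of the space. For
$n\geq3$ this is so for two related complexes:
\begin{itemize}
\item the spine of Outer Space, by Bridson and Vogtmann \cite{BV};
\item the free splitting graph, by Aramayona and Souto \cite{AS}.
\end{itemize}
For the Lipschitz metrics the question was answered by Francaviglia and
Martino \cite{FM}. The purpose of this paper is to give a simple proof of
their two theorems.

\begin{thm}\label{tmain}
The natural homomorphism $\Out(F_n)\to\Isom(CV_n,d)$ is onto. It is
injective if $n\geq3$. If $n=2$, its kernel is
$\{\pm I\}\subset GL(2,\mathbb Z)=\Out(F_2)$, so that
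$\Isom(CV_2,d)=PGL(2,\mathbb Z)$.
\end{thm}

\begin{thm}\label{tm2}
The same holds with $d_R$ or $d_L$ in place of $d$.
\end{thm}

The original proof computes the whole isometry group of a rose simplex,
studies the rigid geodesics of multi-theta simplices, compares simplices
that have the same rose faces, and recovers the lengths of simple loops and
then of barbells from Busemann functions. (Our comments on \cite{FM}, and
the statement numbers, refer to the arXiv version of December 2009.)
Algom-Kfir \cite{AK} later found another proof of Theorem~\ref{tm2}. It
builds the metric completion of $CV_n$, identifies part of it with the free
splitting complex, and applies \cite{AS}, which in turn rests on \cite{BV}.
It does not cover the symmetric metric. Steinhart \cite{St} extended both
theorems to reduced Outer Space, relying on \cite{FM}.

In the proof given here, the metric part comes down to two facts. The first
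is an exact formula. If $X$ is a rose with petals $u,v,\dots$, and
$R_{u,v}$ is the simplex of roses with petals $u,u^{-1}v,\dots$, then
$$d(X,R_{u,v})=\log\Big(1+2\,\frac{L_X(u)}{L_X(v)}\Big).$$
So an isometry that maps each rose simplex to itself cannot move any rose.
This replaces the study of geodesics and of the isometries of individual
simplices.

The second fact is that, for $n\geq3$, the distances from an
{\em arbitrary} point $X$ to a ray of roses detect the length in $X$ of the
shortest petal. The ray is the one used in \cite[Lemma~6.5]{FM}, where it
lies in a face of the simplex of $X$. Dropping that restriction lets us
treat all primitive elements at once. In particular barbells need no
attention, since each of them is a petal of some rose.

We also need to know how an isometry permutes the rose simplices. For this
we give a short direct argument, so that no result of \cite{FM}, \cite{AK},
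\cite{AS} or \cite{BV} is assumed. Besides the basic structure of $CV_n$,
we use only Nielsen's classical theorems, invariance of domain, and the two
standard properties of the Lipschitz metric recalled in
Section~\ref{sdist}. The steps are listed in Section~\ref{sschema}.

Some further ideas are borrowed. The proof that homeomorphisms preserve
simplices is the one in \cite{FM}. Proposition~\ref{phomeo} is a variant of
the theorem of \cite{BV}, and the plan of normalising at one rose and
spreading out through Nielsen graphs comes from there. That the lengths of
primitive elements determine a point of $CV_n$ is observed in \cite{CFKM}.
Distances from a point to whole simplices are used to recover lengths, in
the non-symmetric setting, in \cite[Section~6]{AK}.

\section{Preliminaries}

Everything in this section is standard. We say that a map {\em preserves} a
set if it sends that set onto itself, and {\em fixes} it if it does so
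point by point.

\subsection{Outer Space and its simplices}

A {\em marked graph} $G$ is a finite connected graph, with all valences at
least three, together with an identification of $\pi_1(G)$ with $F_n$ up to
conjugation. A point $X$ of $CV_n$ is a marked graph with positive edge
lengths, taken up to homothety respecting the marking. Once a scale is
chosen, $L_X(\gamma)$ denotes the length of the immersed loop representing
the conjugacy class of $\gamma\in F_n\setminus\{1\}$.

The metrics on $G$ form an open simplex of $CV_n$, which we also call $G$.
If the graph has $k$ vertices, the simplex has dimension $n+k-2$. Its
closure is the union of its {\em faces} $G/F$, obtained by collapsing
forests $F\subset G$. This decomposition of $CV_n$ is locally finite. The
group $\Out(F_n)$ acts by changing markings, and the elements that preserve
$G$ are those induced by automorphisms of the graph.

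\subsection{Blow-ups}

Divide the germs of edges at a vertex of $G$ into two sets $S$ and $S^c$,
each with at least two elements. Pulling the two sets apart along a new
edge gives a marked graph $G^S$, a {\em blow-up} of $G$ (compare the ideal
edges of \cite{CV}). The blow-ups are the simplices having $G$ as a face of
codimension one. A vertex of valence $p$ admits $2^{p-1}-p-1$ such
partitions. Two partitions of a set into two parts {\em cross} if each part
of one meets each part of the other.

\begin{lemma}\label{lblow}
Different forests in $G$ give different faces, and different partitions
give different blow-ups. Two different blow-ups $G^S,G^T$ at the same
vertex are faces of a common simplex if and only if their partitions do not
cross. In that case they have exactly one common blow-up $G^{S,T}$.
\end{lemma}

\begin{proof}
Each edge of the universal cover of $G$ cuts $\partial F_n$ into two parts.
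These cuts do not cross, and they are all different because valences are at
least three. Collapsing a forest removes the cuts of its lifts. A blow-up
adds one orbit of cuts, obtained by grouping the branches at each lift of
the vertex according to the partition, and this orbit determines the vertex
and the partition. The first sentence follows. Crossing partitions give
crossing cuts, which cannot occur in one tree. Partitions that do not cross
can be blown up one after the other. Finally, a common blow-up must be the
blow-up of $G^S$ that adds the new cuts of $G^T$, so it is unique.
\end{proof}

\subsection{Roses and their neighbours}\label{sroses}

A {\em rose} is a marked graph with one vertex. Its edges, or {\em petals},
represent a basis of $F_n$, and every basis arises in this way. For a rose
$R$, let $H(R)$ be the set of the $2n$ basis elements and their inverses,
each identified with an oriented petal and with its initial germ. The
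automorphisms of the graph $R$ are the permutations $\pi$ of $H(R)$ that
commute with inversion. To each of them corresponds an element of
$\Out(F_n)$ which preserves $R$ and sends every $R^S$ to $R^{\pi(S)}$.

A {\em pair} is a two-element subset $S=\{u,v\}$ of $H(R)$. In $R^S$ the
edges $u$ and $v$ start at a trivalent vertex, and we orient the new edge
$e$ towards that vertex. If $v=u^{-1}$, the only rose face of $R^S$ is $R$.
Otherwise $e,u,v$ all join the two vertices, and $R^S$ has three rose
faces:
$$R=R^S/e,\qquad R_{u,v}:=R^S/u,\qquad R_{v,u}:=R^S/v.$$
We call the roses $R_{u,v}$ the {\em neighbours} of $R$. A basis for
$R_{u,v}$ is obtained from that of $R$ by replacing $v$ with $u^{-1}v$.
Thus the relation is symmetric, and neighbours have a petal in common. By
Nielsen's theorem, these moves, together with permutations and inversions,
connect any two bases \cite[Chapter~I]{LS}. Hence
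\begin{equation}\label{echain}
\textrm{any two roses are joined by a finite chain of neighbours.}
\end{equation}

In rank two, a rose $R$ with petals $u,v$ has just three blow-ups. One is
the barbell $R^{\{u,u^{-1}\}}$. The others are the theta graphs
$R^{\{u,v\}}$ and $R^{\{u,v^{-1}\}}$, each of which provides two neighbours
of $R$. These four neighbours are distinct, as one sees from the homology
classes of their petals. In particular, a simplex of $CV_2$ is determined
by its set of rose faces.

\subsection{Lipschitz distances}\label{sdist}

Set
$$\Lambda(X,Y)=\sup_{\gamma\neq1}\frac{L_Y(\gamma)}{L_X(\gamma)},
\qquad d(X,Y)=\log\big(\Lambda(X,Y)\,\Lambda(Y,X)\big).$$
Note that $d$ does not depend on the scales of $X$ and $Y$. The two
non-symmetric distances are $\log\Lambda(X,Y)$ and $\log\Lambda(Y,X)$,
computed with $X$ and $Y$ of total length one.

A {\em candidate} of $X$ is an immersed loop that runs once around an
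embedded circle, figure-eight or barbell (crossing the bar twice). There
are finitely many of them. We use the following two facts from
\cite{FMmetric}.
\begin{itemize}
\item The function $d$ is a metric, and it induces the usual topology of
$CV_n$.
\item The supremum $\Lambda(X,Y)$ is attained at a candidate of $X$. This
goes back to White; see \cite[Proposition~3.15]{FMmetric}.
\end{itemize}

Every candidate is {\em primitive}, that is, it belongs to a basis. Indeed,
it crosses some non-separating edge exactly once. In the basis given by a
maximal tree avoiding that edge, it is a word in which one of the
generators occurs exactly once.

\section{Outline of the proof of Theorem~\ref{tmain}}\label{sschema}

Let $\Phi$ be an isometry of $(CV_n,d)$. For $n\geq3$ we argue as follows.
\begin{enumerate}
\item After composition with an element of $\Out(F_n)$, the map $\Phi$
preserves every rose simplex. This uses only that $\Phi$ is a homeomorphism
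(Section~\ref{stop}).
\item The distances from a rose to the neighbouring simplices give the
ratios of its petal lengths. So $\Phi$ fixes every rose simplex
(Section~\ref{snear}).
\item The distances from any point to the roses give the ratios of the
lengths of primitive elements. So $\Phi$ is the identity
(Section~\ref{sfar}).
\end{enumerate}
In rank two, the first and third steps need separate short arguments, which
are given in Sections~\ref{snear} and~\ref{sfar}.

\section{Homeomorphisms and rose simplices}\label{stop}

Throughout this section $\Phi$ is a homeomorphism of $CV_n$.

\begin{lemma}\label{lsimp}
The map $\Phi$ permutes the simplices, respecting dimensions and the face
relation. If $G$ has two vertices, then $G$ and $\Phi(G)$ have the same
valences.
\end{lemma}

\begin{proof}
Let $K^i$ be the union of the simplices of dimension at most $i$, and let
$U$ be the open subset of $K^i$ where it is locally homeomorphic to
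$\mathbb R^i$. Then $U$ contains the $i$-simplices. Suppose that $i$ is at
most $\dim CV_n$ and that $G$ is an $(i-1)$-simplex. It has a vertex of
valence at least four, hence at least three blow-ups. The union of $G$ with
two of them is an $i$-manifold which, because of the third, is not a
neighbourhood in $K^i$ of any point of $G$. By invariance of domain, $G$
misses $U$. Every simplex of lower dimension lies in the closure of such a
$G$, so it misses $U$ too. Thus the $i$-simplices are the components of
$U$, and the first claim follows by downward induction on $i$.

If $G$ has two vertices, of valences $p$ and $q$, then $p+q=2n+2$ and $G$
has $2^{p-1}+2^{q-1}-2n-4$ blow-ups. This number determines $\{p,q\}$.
\end{proof}

The next proof is the classical argument for the automorphisms of the line
graph of a complete graph (compare \cite{Wh}).

\begin{lemma}\label{llocal}
Let $n\geq3$. If $\Phi$ preserves a rose simplex $R$, there is an
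automorphism $\pi$ of the graph $R$ such that $\Phi(R^S)=R^{\pi(S)}$ for
every pair $S$.
\end{lemma}

\begin{proof}
Since $|H(R)|\geq6$, pairs correspond bijectively to the blow-ups of $R$
that have a trivalent vertex. By Lemma~\ref{lsimp}, $\Phi$ therefore
permutes the pairs. Two different pairs define crossing partitions exactly
when they intersect, so by Lemma~\ref{lblow} this permutation respects
intersection and disjointness.

A maximal family of mutually intersecting pairs consists either of the
three pairs in a three-element set, or of the $2n-1>3$ pairs containing a
given germ. Families of the second kind are thus permuted. This defines a
permutation $\pi$ of $H(R)$ that induces the given permutation of pairs.
The pairs $\{u,u^{-1}\}$ are those whose blow-up has only one rose face, so
$\pi$ commutes with inversion.
\end{proof}

\begin{dfn}
We say that $\Phi$ is {\em trivial at} a rose $R$ if it preserves $R$ and
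preserves $R^S$ for every pair $S$.
\end{dfn}

\begin{lemma}\label{lspread}
Let $n\geq3$. If $\Phi$ is trivial at $R$, then it is trivial at every
neighbour $R'=R_{u,v}$ of $R$.
\end{lemma}

\begin{proof}
Put $S=\{u,v\}$ and $J=H(R)\setminus\{u,u^{-1},v\}$, and let $e$ be the new
edge of $R^S$. Since $R'=R^S/u$, we have
$$H(R')=J\cup\{v,e,e^{-1}\},\qquad R^S=(R')^{\{v,e^{-1}\}}.$$
Let $T\subset J$ be a pair. By Lemma~\ref{lblow}, $\Phi$ preserves
$R^{S,T}$. We get $R'$ from $R^{S,T}$ by collapsing $u$ and the new edge
belonging to $T$. So, for the face relation, exactly two simplices lie
strictly between $R'$ and $R^{S,T}$, namely
\begin{equation}\label{ebetween}
R^S\qquad\textrm{and}\qquad R^{S,T}/u=(R')^T.
\end{equation}

We first show that $\Phi$ preserves $R'$. As it preserves $R$ and $R^S$,
the only alternative is $\Phi(R')=R_{v,u}$. Choose $T$ containing $v^{-1}$.
Then the edge $v$ joins the two trivalent vertices of $R^{S,T}$, so
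$R^{S,T}/v$ has valences $4$ and $2n-2\geq4$. This simplex lies between
$R_{v,u}$ and $R^{S,T}$, whereas both graphs in \eqref{ebetween} have a
trivalent vertex. By Lemma~\ref{lsimp} the alternative is impossible.

It now follows from \eqref{ebetween} that $\Phi$ preserves $(R')^T$ for
every pair $T\subset J$. Let $\pi$ be the automorphism of $R'$ given by
Lemma~\ref{llocal}. It preserves every pair in $J$, and $|J|\geq3$, so it
fixes $J$. As $v^{-1}\in J$, it fixes $v$. It preserves $\{v,e^{-1}\}$
because $\Phi$ preserves $R^S$, so it fixes $e^{-1}$ and $e$ as well. Thus
$\pi$ is the identity.
\end{proof}

\begin{prop}\label{phomeo}
Let $n\geq3$. After composition with an element of $\Out(F_n)$, the map
$\Phi$ preserves every rose simplex.
\end{prop}

\begin{proof}
The rose simplices are those of least dimension, so $\Phi$ permutes them.
Since $\Out(F_n)$ is transitive on them, we may assume that $\Phi$
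preserves one, say $R$. By Lemma~\ref{llocal} we may further assume that
$\Phi$ is trivial at $R$. Now apply Lemma~\ref{lspread} and \eqref{echain}.
\end{proof}

\section{Distances between neighbouring roses}\label{snear}

We now bring in the metric. The distance from a point to a simplex is, as
usual, the infimum of the distances to the points of that simplex.

\begin{lemma}\label{lformula}
Let $X$ be a point of a rose simplex $R$. For every neighbour $R_{u,v}$ of
$R$,
$$d(X,R_{u,v})=\log\Big(1+2\,\frac{L_X(u)}{L_X(v)}\Big).$$
\end{lemma}

\begin{proof}
Write $w=u^{-1}v$ and $\lambda=1+2L_X(u)/L_X(v)$. Take $Y\in R_{u,v}$ and
scale it so that $\Lambda(Y,X)=1$. Then $L_Y\geq L_X$. Since $u$ and $w$
are petals of $Y$ and $v=uw$,
$$L_Y(v)=L_Y(u)+L_Y(w)\geq L_X(u)+L_X(w)=2L_X(u)+L_X(v).$$
Hence $\Lambda(X,Y)\geq\lambda$, and $d(X,Y)\geq\log\lambda$.

Conversely, define $Y\in R_{u,v}$ by giving each petal the length it has in
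$X$. Map each of $X$ and $Y$ to the other by sending every petal, at
constant speed, to the reduced word that represents it. The map $Y\to X$ is
$1$-Lipschitz. The map $X\to Y$ stretches $v$ by $\lambda$ and the other
petals by $1$. So $d(X,Y)\leq\log\lambda$.
\end{proof}

\begin{thm}\label{troses}
Let $n\geq2$ and let $\Phi$ be an isometry of $(CV_n,d)$. After composition
with an element of $\Out(F_n)$, it fixes every rose simplex.
\end{thm}

\begin{proof}
If $\Phi$ preserves $R$ and $R_{u,v}$, then by Lemma~\ref{lformula} it does
not change the ratio $L_X(u)/L_X(v)$ for $X\in R$. These ratios determine
$X$. So it suffices to arrange that $\Phi$ preserves every rose simplex.
For $n\geq3$ this is Proposition~\ref{phomeo}.

Let $n=2$. Two roses are neighbours exactly when they are distinct faces of
a common simplex, so $\Phi$ sends neighbours to neighbours. As any two
ordered bases differ by an automorphism, we may assume that $\Phi$
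preserves some $R$ and one of its neighbours $R_{u,v}$. By \eqref{echain},
it is enough to show that whenever this happens, $\Phi$ preserves the other
three neighbours of $R$.

The only simplex having both $R$ and $R_{u,v}$ as faces is $R^{\{u,v\}}$.
So $\Phi$ preserves it, its third rose face $R_{v,u}$, and the other theta
simplex $R^{\{u,v^{-1}\}}$. Moreover $\Phi$ fixes $R$, on which
$L_X(u)/L_X(v)$ is a coordinate. A point of $R$ with unequal petals is at
different distances from $R_{u,v^{-1}}$ and $R_{v^{-1},u}$, again by
Lemma~\ref{lformula}. Hence these two simplices are not exchanged.
\end{proof}

\begin{rem}
For $n\geq3$, one cannot normalise $\Phi$ merely by asking it to fix a
multi-theta simplex (two vertices joined by $n+1$ edges). Reversing all the
edges gives a non-trivial element of $\Out(F_n)$ that fixes this simplex,
and by Theorems~\ref{tmain} and~\ref{tid} it moves some rose. Thus
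Theorem~7.11 of the 2009 version of \cite{FM} needs to be amended. This is
one reason for working with the simplices $R^{\{u,v\}}$ instead.
\end{rem}

\section{Distances to roses determine isometries}\label{sfar}

In the next lemma there is no relation between the point $X$ and the
simplex $R$.

\begin{lemma}\label{llimit}
Let $a$ and $c$ be different petals of a rose $R$. For $0<t<1$, let
$Y_t\in R$ give length $t^2$ to $a$, length $1$ to $c$, and length $t$ to
the other petals. Then for every $X\in CV_n$,
$$\lim_{t\to0}\ t^2\exp d(X,Y_t)=C(X,R,c)\,L_X(a),$$
where $C(X,R,c)>0$ does not depend on $a$.
\end{lemma}

\begin{proof}
Apart from $a^{\pm1}$, each of the finitely many candidates of $R$ has
length at least $t$ in $Y_t$. So $\Lambda(Y_t,X)=L_X(a)/t^2$ for small $t$.

On the other hand, $L_{Y_t}(\gamma)$ tends to the number $n_c(\gamma)$ of
times that $\gamma$ crosses $c$ in $R$. Hence $\Lambda(X,Y_t)$ tends to the
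maximum $C(X,R,c)$ of $n_c(\gamma)/L_X(\gamma)$ over the candidates of $X$.
This limit is positive because $\Lambda(X,Y_t)\geq1/L_X(c)$.
\end{proof}

\begin{thm}\label{tid}
Let $n\geq2$. If an isometry $\Phi$ of $(CV_n,d)$ fixes every rose simplex,
then $\Phi$ is the identity.
\end{thm}

\begin{proof}
Let $X\in CV_n$ and $X'=\Phi(X)$. Then $d(X,Y)=d(X',Y)$ for every point $Y$
of every rose simplex. Choose scales and put
$$f(\gamma)=\log\frac{L_{X'}(\gamma)}{L_X(\gamma)}.$$
It suffices to show that $f$ takes a single value on the candidates of $X$
and $X'$, since then $d(X,X')=0$.

Suppose $n\geq3$. Given two petals $a,b$ of a rose $R$, choose a third
petal $c$. Lemma~\ref{llimit} gives
$$f(a)=\log\frac{C(X,R,c)}{C(X',R,c)}=f(b).$$
So $f$ is constant on the petals of each rose. Neighbours have a petal in
common, so by \eqref{echain} $f$ is constant on all primitive elements.
These include the candidates.

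Suppose $n=2$. We may assume that $X$ lies in a theta or barbell simplex
$G$. As $G$ is determined by its rose faces, $X'$ lies in $G$ too. Let $R$
be a rose face of $G$, with petals $a,b$ oriented so that $w=ab$ is a
candidate of $G$. Up to inversion, the candidates of $G$ are $a,b,w$ and,
for the barbell, $ab^{-1}$, which has the same length as $w$. So the loops
$a,b,w$ suffice to compute $d$ on $G$, and by continuity on $G\cup R$.

Let $Y\in R$ have petal lengths $L_X(a)$ and $L_X(b)$. Then $d(X,Y)=|s|$,
where
$$s=\log\frac{L_Y(w)}{L_X(w)}=\log\frac{L_X(a)+L_X(b)}{L_X(w)}.$$
The sign of $s$ depends only on $G$: it is positive for a theta and
negative for a barbell. Put $\delta=f(w)-f(a)$. Then
$$|s-\delta|=\Big|\log\frac{L_Y(w)}{L_{X'}(w)}
-\log\frac{L_Y(a)}{L_{X'}(a)}\Big|\leq d(X',Y)=|s|,$$
so $\delta$ is zero or has the sign of $s$. Exchanging the roles of $X$ and
$X'$ shows the same for $-\delta$. Hence $f(a)=f(w)$, and likewise
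$f(b)=f(w)$.
\end{proof}

\section{Proofs of Theorems~\ref{tmain} and~\ref{tm2}}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Theorems~\ref{troses} and~\ref{tid}, every isometry comes from
$\Out(F_n)$. It remains to find the kernel.

An element of the kernel is induced by an automorphism $\pi$ of a rose $R$
such that $R^{\pi(S)}=R^S$ for all pairs $S$. If $n\geq3$, then $\pi$
preserves every pair, so it is the identity.

Let $n=2$, and recall Nielsen's isomorphism $\Out(F_2)=GL(2,\mathbb Z)$
\cite[Chapter~I]{LS}. Looking at a point of $R$ with unequal petals, we see
that $\pi$ preserves each petal. It does not exchange the two theta
simplices at $R$, so it reverses both petals or neither. Thus the kernel
lies in $\{\pm I\}$. Conversely, $-I$ fixes $R$. Being central, it fixes
every translate of $R$, so it acts trivially by Theorem~\ref{tid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm2}]
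The group $\Out(F_n)$ preserves $d_R$ and $d_L$. A bijection that preserves
either of them also preserves its symmetrisation $d$, and
Theorem~\ref{tmain} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Algom-Kfir, {\em The metric completion of Outer Space},
Geom. Dedicata {\bf 204} (2020); arXiv:1202.6392.

\bibitem{AS} J.~Aramayona and J.~Souto, {\em Automorphisms of the graph of
free splittings}, Michigan Math. J. {\bf 60} (2011); arXiv:0909.3660.

\bibitem{BV} M.~R. Bridson and K.~Vogtmann, {\em The symmetries of outer
space}, Duke Math. J. {\bf 106} (2001), 391--409.

\bibitem{CFKM} M.~Carette, S.~Francaviglia, I.~Kapovich and A.~Martino,
{\em Spectral rigidity of automorphic orbits in free groups}, Algebr. Geom.
Topol. {\bf 12} (2012); arXiv:1106.0688.

\bibitem{CV} M.~Culler and K.~Vogtmann, {\em Moduli of graphs and
automorphisms of free groups}, Invent. Math. {\bf 84} (1986), 91--119.

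\bibitem{FMmetric} S.~Francaviglia and A.~Martino, {\em Metric properties
of Outer Space}, Publ. Mat. {\bf 55} (2011), 433--473.

\bibitem{FM} S.~Francaviglia and A.~Martino, {\em The isometry group of
Outer Space}, Adv. Math. {\bf 231} (2012); arXiv:0912.0299.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, {\em Combinatorial Group
Theory}, Springer, 1977.

\bibitem{Royden} H.~L. Royden, {\em Automorphisms and isometries of
Teichm\"uller space}, in Advances in the Theory of Riemann Surfaces, Ann.
of Math. Studies {\bf 66}, Princeton Univ. Press, 1971, 369--383.

\bibitem{St} C.~Steinhart, {\em Envelopes in Outer Space},
arXiv:1907.06402.

\bibitem{Wh} H.~Whitney, {\em Congruent graphs and the connectivity of
graphs}, Amer. J. Math. {\bf 54} (1932), 150--168.

\end{thebibliography}

\end{document}
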